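\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{The boundary regularity of drums with a classical heat trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
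\maketitle

\begin{abstract}
We determine how much boundary regularity is encoded in the Dirichlet heat invariants of a planar domain. If a bounded simply connected domain has the heat invariants of a smooth one, then its curvature lies in the Besov space $B^{1/2}_{2,\infty}$ and is either smooth or has a half-integer Sobolev index. The exponent $1/2$ is optimal: every non-circular ellipse shares all its heat invariants with a convex domain whose curvature jumps.
\end{abstract}

\section{Introduction}

This article asks whether the heat trace of a drum reveals that its boundary is smooth. For a bounded domain $\Omega\subset\RR^2$ with Dirichlet eigenvalues $\lambda_k$ let $Z_\Omega(t)=\sum_k e^{-t\lambda_k}$. If $\partial\Omega$ is smooth, there is a complete expansion
\begin{equation}\label{eq:exp}
Z_\Omega(t)\sim\sum_{j\ge-2}a_j\,t^{j/2},\qquad t\downarrow0 .
\end{equation}
In terms of the length $L$, the Euler characteristic $\chi$ and the curvature $\kappa$, the first \emph{heat invariants} are \cite{Kac,StW,LSmith,BG}
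\begin{equation}\label{eq:coef}
a_{-2}=\frac{|\Omega|}{4\pi},\quad a_{-1}=-\frac{L}{8\sqrt\pi},\quad a_0=\frac\chi6,\quad a_1=\frac1{256\sqrt\pi}\int\kappa^2,\quad a_2=\frac1{315\pi}\int\kappa^3 .
\end{equation}
Melrose showed that the invariants bound every Sobolev norm of $\kappa$, which leads to the compactness of isospectral sets \cite{Melrose,OPS}. That argument presupposes that the domain is smooth, and so do uniqueness results such as the theorem of Hezari and Zelditch on nearly circular ellipses \cite{HZ}. One would like to read off the smoothness itself.

For Schr\"odinger operators this is possible. Smith and Zworski proved that the relative heat trace of a bounded, compactly supported, real potential has an expansion of the classical form only if the potential is smooth \cite{SZ}, and H.~Smith extended this to manifolds \cite{HSmith}. For domains much less is known. The first two terms of \eqref{eq:exp} persist for Lipschitz boundaries \cite{Brown}, and corners increase the third \cite{BS}. Lu and Rowlett deduced that a simply connected, piecewise smooth domain with corners is not isospectral to a smooth one \cite{LR}, and Nursultanov, Rowlett and Sher treated other boundary conditions \cite{NRS}. These results on corners assume piecewise smoothness, and they say nothing about weaker singularities.

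Here we assume no regularity at all. We find that the analogue of the Smith--Zworski theorem is false for domains, and we identify what replaces it. In Theorems~\ref{thm:main} and~\ref{thm:sharp} we prove in particular the following.

\begin{theorem*}
Let $\Omega$ be a bounded simply connected domain with $Z_\Omega(t)-Z_{\Omega_0}(t)=O(t^\infty)$ for some smooth bounded domain $\Omega_0$. Then the boundary of $\Omega$ is traced by an immersed curve with curvature $\kappa\in L^2$. Either $\kappa$ is smooth, or there is an integer $m\ge0$ such that $\kappa\in H^m$ and
\begin{equation}\label{eq:qv}
\sup_{|x|\le h}\int|\kappa^{(m)}(s+x)-\kappa^{(m)}(s)|^2\dd s\approx h\qquad(h\downarrow0).
\end{equation}
For every non-circular ellipse $\Omega_0$ there is a convex $\Omega$ for which $m=0$ occurs.
\end{theorem*}

Thus $\kappa$ always belongs to $B^{1/2}_{2,\infty}$, the boundary curve is $C^{1,\alpha}$ for all $\alpha<1$, and $\sup\{\alpha:\kappa\in H^\alpha\}$ is a half-integer or infinite. For instance, no simply connected domain whose curvature has a single singularity $|s|^\beta$, with $\beta>-1/2$ not an integer, is isospectral to a smooth domain, however large $\beta$ is.

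The exception \eqref{eq:qv} comes from parity. As in \cite{SZ}, we show that the roughest part of the trace is a quadratic term with a definite sign. A jump of $\kappa^{(m)}$ contributes to this term at the order $t^{m+1}$. For potentials the corresponding powers, computed in \cite{BV}, are absent from the classical expansion and so betray the jump. For domains they are present, and a jump can be traded against $\int\kappa^3$.

Our positive result applies to isospectral domains, and our counterexample shows that heat invariants cannot improve its exponent $1/2$. We do not decide whether \eqref{eq:qv} can occur for a domain that is \emph{exactly} isospectral to a smooth one.

\subsubsection*{Structure of this article}

Section~\ref{sec:back} collects facts on conformal maps, Brownian loops and moduli of smoothness. In Section~\ref{sec:exp} we expand the heat trace in multilinear functionals of the curvature and estimate them. The main results are stated and proved in Section~\ref{sec:main}.

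\subsection*{Notation}

We identify $\RR^2$ with $\CC$ and write $\DD$, $\TT$, $\HH$ for the unit disc, the unit circle and the upper half-plane. Also $\NN=\{0,1,\dots\}$, and $|\cdot|$ is the maximum norm on $\RR^n$ for tuples of frequencies or kernel variables. The symbols $\lesssim$ and $\approx$ hide positive constants, and $c>0$ may change from line to line. Throughout, $t=\eps^2$. For $r\in\RR$ we write $f\in\cP_r$ if $f(\eps)$ is a polynomial in $\eps$ plus $O(\eps^r)$ as $\eps\downarrow0$.

\section{Background}\label{sec:back}

\subsection{Drums and their boundary curves}

\begin{definition}
A \emph{drum} is a bounded connected open set $\Omega\subset\CC$ whose complement in the Riemann sphere $\hat\CC$ has finitely many components, none of them a point. Its Euler characteristic $\chi$ is $2$ minus the number of these components.
\end{definition}

Excluding points loses nothing, since punctures do not affect the spectrum. For each component $E$ of $\hat\CC\setminus\Omega$ fix a conformal map $\psi:\DD\to\hat\CC\setminus E$, with $\psi(0)=\infty$ if $\infty\notin E$. These maps send a thin annulus $\{r_0<|w|<1\}$ onto disjoint subsets of $\Omega$, whose union has compact complement in $\Omega$. One of $\psi'$ and $w^2\psi'$ is holomorphic in $\DD$, so its integral means increase with the radius. Hence
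\[
L:=\sum_\psi\lim_{r\uparrow1}\int_0^{2\pi}|\psi'(re^{i\phi})|\dd\phi\in(0,\infty]
\]
exists. If $L<\infty$, the theorem of F.~and M.~Riesz \cite[Chapter 6]{Pom} shows that each $\psi$ extends continuously to $\TT$ and is absolutely continuous there. Moreover $\psi'(r\,\cdot)$ converges a.e.\ and in $L^1(\TT)$ to the derivative of the boundary function, which vanishes only on a null set.

We call the arc-length parametrisations $\gamma:\RR/\ell\mathbb Z\to\CC$ of the curves $\psi|_\TT$ the \emph{boundary curves}. If $\gamma'=e^{i\theta}$ with $\theta$ locally absolutely continuous, then $\kappa=\theta'$ is the \emph{curvature}. Integrals in the arc length $s$ are summed over all boundary curves.

\begin{remark}
If $\Omega$ is bounded by disjoint Jordan curves, then these are its boundary curves, and $\kappa\in C^\infty$ means that $\partial\Omega$ is smooth in the usual sense. In general the boundary curves may touch themselves from the outside of $\Omega$.
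\end{remark}

To a curve $\gamma$ parametrised by arc length we attach the following relative of the Beurling--Ahlfors extension:
\begin{equation}\label{eq:Psi}
\Psi(s,y)=\tfrac{1+i}2\gamma(s+y)+\tfrac{1-i}2\gamma(s-y).
\end{equation}
If $\gamma\in C^1$, then $\Psi\in C^1$, and $D\Psi(s,0)$ is the rotation by $\theta(s)$. A direct computation gives
\begin{equation}\label{eq:metric}
|\mathrm d\Psi|^2=(1-\sin\vartheta)\,\mathrm ds^2+(1+\sin\vartheta)\,\mathrm dy^2,\qquad\vartheta=\theta(s+y)-\theta(s-y).
\end{equation}

\begin{lemma}[Collars]\label{lem:collar}
Suppose that the boundary curves of a drum are $C^1$. For small $\delta$ the maps $\Psi$ send the cylinders $(\RR/\ell\mathbb Z)\times(0,\delta)$ diffeomorphically onto disjoint subsets of $\Omega$, whose union has compact complement in $\Omega$.
\end{lemma}

\begin{proof}
Every $\zeta\in\TT$ is interior to a closed arc $I$ on which $\psi$ is injective. Let $W$ be a thin region between $I$ and a circular arc in $\DD$. Since $\psi(I)\cap\psi(\DD)=\varnothing$, the map $\psi$ is a homeomorphism of $\overline W$ onto a closed Jordan domain. Near $\psi(\zeta)$ this domain is the left side of the $C^1$ arc $\psi(I)$. Locally, $\Psi$ maps $\{y\ge0\}$ homeomorphically onto the same side. Thus $\psi^{-1}\circ\Psi$ extends to a local homeomorphism $(\RR/\ell\mathbb Z)\times[0,\delta)\to\overline\DD$ that is a homeomorphism between the boundary circles. By compactness it is, for small $\delta$, an embedding onto a neighbourhood of $\TT$.
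\end{proof}

\subsection{Brownian loops and integral geometry}

Let $B$ be the range of a planar Brownian bridge from $0$ to $0$ in time $1$, with generator $\Delta$. The Dirichlet heat kernel of an open set $U$ satisfies
\begin{equation}\label{eq:loop}
p^U_{\eps^2}(x,x)=\frac1{4\pi\eps^2}\PP(x+\eps B\subset U),\qquad\text{and}\qquad\PP(\max\operatorname{Re}B>d)=e^{-d^2}.
\end{equation}
This gives Kac's locality principle \cite{Kac} in the following form. If $V\subset U\cap U'$ is open, $x\in V$, and all points of $\partial V$ within distance $R$ of $x$ lie on $\partial U\cap\partial U'$, then
\begin{equation}\label{eq:local}
|p_1^U(x,x)-p_1^{U'}(x,x)|\lesssim e^{-cR^2}.
\end{equation}
Indeed, a loop that stays within distance $R$ of $x$ lies in $U$, or in $U'$, exactly when it lies in $V$.

The convex hull $C$ of $B$ was related to heat traces by Goldman \cite{Goldman}. In our normalisation its mean perimeter and area are \cite{Goldman,MCR}
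\begin{equation}\label{eq:hull}
\mathbb E\operatorname{per}(C)=\pi^{3/2},\qquad\mathbb E|C|=2\pi/3 .
\end{equation}

Let $\mathrm dg$ be the Haar measure on the isometries of the plane, normalised as Lebesgue measure times the probability measure on $O(2)$. On finite unions of compact convex sets the Euler characteristic $\chi$ is additive, and it equals the number of components minus the number of holes. For such a union $X$ and a compact convex set $M$, the principal kinematic formula \cite[Section 5.1]{SW} states that
\[
\int\chi(X\cap gM)\dd g=|X|+\tfrac1\pi V_1(X)\operatorname{per}(M)+\chi(X)|M| ,
\]
where $V_1$ is the first intrinsic volume. Let $P$ be a compact region bounded by disjoint simple polygons of total length $L_P$. Then $V_1(P)=L_P/2$ and $V_1(\partial P)=L_P$. By additivity, $1-\chi(gM\setminus P^\circ)=\chi(P\cap gM)-\chi(\partial P\cap gM)$, so that
\begin{equation}\label{eq:kin}
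\int\big(1-\chi(gM\setminus P^\circ)\big)\dd g=|P|-\frac{L_P\operatorname{per}(M)}{2\pi}+\chi(P)|M| .
\end{equation}

\subsection{Moduli of smoothness}

For $\kappa\in H^m$ put
\[
D_m(x)=\int|\kappa^{(m)}(s+x)-\kappa^{(m)}(s)|^2\dd s,\qquad\omega_m(h)^2=\sup_{|x|\le h}D_m(x).
\]
Then $\omega_m(h)\to0$ as $h\to0$, and the triangle inequality gives
\begin{equation}\label{eq:mod}
\omega_m(\lambda h)\le(1+\lambda)\,\omega_m(h),\qquad\omega_m(h)^2\approx\frac1h\int_0^hD_m(x)\dd x .
\end{equation}
For $0<a<1$ the bound $\omega_m(h)\lesssim h^a$ characterises $B^{m+a}_{2,\infty}$, which is contained in $H^\alpha$ for all $\alpha<m+a$. The bound $\omega_m(h)\lesssim h$ characterises $H^{m+1}$.

\section{Expanding the heat trace in the curvature}\label{sec:exp}

At time $\eps^2$ a boundary point $\gamma(s)$ only sees the rescaled curvature $\eps\kappa(s+\eps\,\cdot)$, which is small. We therefore write the contribution of this point as a holomorphic function of the rescaled curvature and expand it at the half-plane.

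\subsubsection*{The boundary density}

For real $k\in L^1(\RR)$ let $\Psi_k$ be the map \eqref{eq:Psi} of the curve with curvature $k$ and $\gamma(0)=0$, $\gamma'(0)=1$. We have $|D\Psi_k-\mathrm{Id}|\lesssim\|k\|_{L^1}$. So for small $k$ it is a diffeomorphism of the plane with bi-Lipschitz constant at most $2$. Put $\Omega_k=\Psi_k(\HH)$. By \eqref{eq:metric}, the Dirichlet Laplacian of $\Omega_k$ is carried to $H_k=-\varrho^{-1}\nabla\cdot a\nabla$ on $L^2(\HH,\varrho)$, where
\[
\varrho=\cos\vartheta,\qquad a=\operatorname{diag}\Big(\frac{\cos\vartheta}{1-\sin\vartheta},\frac{\cos\vartheta}{1+\sin\vartheta}\Big),\qquad\vartheta(s,y)=\int_{s-y}^{s+y}k .
\]

\begin{definition}
For small real $k\in L^1(\RR)$ let $q_k(x)=p_1^{\Omega_k}(\Psi_k(x),\Psi_k(x))$. The \emph{boundary density} is
\[
\Phi(k)=\int_0^\infty f_k(y)\dd y,\qquad f_k(y)=\Big(q_k(0,y)-\frac1{4\pi}\Big)\varrho(0,y).
\]
\end{definition}

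\begin{lemma}[Holomorphy and locality]\label{lem:holo}
The function $\Phi$ extends to a bounded holomorphic function on a ball around $0$ in $L^1(\RR;\CC)$, on which $|\Phi(k)-\Phi(k1_{[-R,R]})|\lesssim e^{-cR^2}$. Its Taylor series has the form
\[
\Phi(k)=\sum_{n\ge0}\int_{\RR^n}\Phi_n(\sigma)\prod_{i=1}^nk(\sigma_i)\dd\sigma
\]
with real symmetric kernels satisfying $|\Phi_n(\sigma)|\lesssim_ne^{-c|\sigma|^2}$.
\end{lemma}

\begin{proof}
The coefficients $a$ and $\varrho$ are holomorphic $L^\infty$-valued functions of small complex $k$. Put $\cA_k(z)=-\nabla\cdot a\nabla-z\varrho$.

We first use the perturbation argument of Meyers \cite{Meyers}. By odd reflection, $\cA_0(-1)=1-\Delta$ is an isomorphism $W_0^{1,p}(\HH)\to W^{-1,p}(\HH)$ for $p=4/3$ and $p=4$. The same then holds for $\cA_k(-1)$ if $k$ is small. By Sobolev embedding, the Dirac masses $\delta_x$ are bounded in $W^{-1,4/3}$, and $W_0^{1,4/3}\subset L^2$. Hence $r_k=\cA_k(-1)^{-1}\delta_x$ is a holomorphic $L^2$-valued function of $k$, bounded uniformly in $x$. For real $k$, duality shows that $r_k$ is the kernel of $(1+H_k)^{-1}$ at $x$.

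Let $\Gamma=\{-1+re^{\pm i\pi/4}:r\ge0\}$, oriented clockwise around $[0,\infty)$. For $z\in\Gamma$ and small $k$, the quadratic form of $\cA_k(z)$ has modulus $\gtrsim\|\nabla u\|_{L^2}^2+\|u\|_{L^2}^2$. So $\cA_k(z)^{-1}$ is uniformly bounded on $L^2$ and holomorphic in $k$. For real $k$ we have
\[
q_k(x)=\langle r_k,(1+H_k)^2e^{-H_k}r_k\rangle_{L^2(\varrho)}=\frac1{2\pi i}\int_\Gamma(1+z)^2e^{-z}\int_\HH\varrho r_k\,\cA_k(z)^{-1}(\varrho r_k)\dd z .
\]
The right side is holomorphic and bounded, uniformly in $x$, on a complex ball of some radius $\delta_0$.

For real $k$, \eqref{eq:local} gives $|f_k(y)|\lesssim e^{-cy^2}$. The maps $\Psi_k$ and $\Psi_{k1_{[-R,R]}}$ agree on $\{|s|+|y|\le R\}$, so \eqref{eq:local} also bounds $f_k(y)-f_{k1_{[-R,R]}}(y)$ by a multiple of $e^{-cR^2}$ for $y\le R/2$. Together,
\[
|f_k(y)|\lesssim e^{-cy^2},\qquad|f_k(y)-f_{k1_{[-R,R]}}(y)|\lesssim e^{-c(y^2+R^2)}\qquad(y>0).
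\]
These bounds extend, with a smaller $c$, to complex $k$ of norm less than $\delta_0/4$. Indeed, let $F$ be holomorphic on the $\delta_0$-ball, with $|F|\le M$ everywhere and $|F|\le\mu$ at real points. The two-constants theorem for $z\mapsto F(\operatorname{Re}k+z\operatorname{Im}k)$ on the upper half-disc of radius $2$ gives $|F(k)|\le\mu^\tau M^{1-\tau}$ with an absolute $\tau>0$. Integrating in $y$ proves the first assertion.

A bounded $n$-linear form on $L^1$ has a kernel in $L^\infty$ of the same norm. The $n$-th kernel of $\Phi(k)-\Phi(k1_{[-R,R]})$ is $\Phi_n1_{|\sigma|>R}$, so Cauchy's estimates give the decay of $\Phi_n$.
\end{proof}

For periodic functions $g_i$ define
\[
Q_n[g_1,\dots,g_n](\eps)=\int\!\!\int_{\RR^n}\Phi_n(\sigma)\prod_{i=1}^ng_i(s+\eps\sigma_i)\dd\sigma\dd s,\qquad Q_n=Q_n[\kappa,\dots,\kappa].
\]
The terms $Q_0=L\Phi(0)$ and $Q_1=\int\Phi_1\int\kappa$ do not depend on $\eps$. The function $s\mapsto\int e^{-c\sigma^2}|g(s+\eps\sigma)|\dd\sigma$ has $L^2$ norm $\lesssim\|g\|_{L^2}$ and supremum $\lesssim\eps^{-1/2}\|g\|_{L^2}$. Therefore
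\begin{equation}\label{eq:multi}
|Q_n[g_1,\dots,g_n](\eps)|\lesssim\eps^{-(n-2)/2}\prod_i\|g_i\|_{L^2}\qquad(n\ge2).
\end{equation}

\begin{proposition}\label{prop:exp}
If $\Omega$ is a drum with $L<\infty$ and $\kappa\in L^2$, then for every $N$
\[
Z_\Omega(\eps^2)=\frac{|\Omega|}{4\pi\eps^2}+\sum_{n<N}\eps^{n-1}Q_n(\eps)+O(\eps^{N/4-1}).
\]
\end{proposition}

\begin{proof}
Let $R=\eps^{-1/2}$ and $k_s(\sigma)=\eps\kappa(s+\eps\sigma)1_{|\sigma|\le R}$. By the Cauchy--Schwarz inequality, $\|k_s\|_{L^1}\lesssim\eps^{1/4}$. We integrate $p^\Omega_{\eps^2}(x,x)-(4\pi\eps^2)^{-1}$ over $\Omega$. Points outside the collars of height $\eps R/2$ from Lemma~\ref{lem:collar} have distance $\gtrsim\eps R$ from $\partial\Omega$, so they contribute $O(\eps^\infty)$.

Consider a point $\Psi(s,\eps y)$ with $y\le R/2$. Up to a similarity of ratio $\eps$, the map $\Psi(s+\eps\,\cdot,\eps\,\cdot)$ agrees with $\Psi_{k_s}$ on the triangle $\{y'>0,\ |s'|+y'<R\}$. We apply \eqref{eq:local} with $V$ the image of this triangle and obtain
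\[
Z_\Omega(\eps^2)=\frac{|\Omega|}{4\pi\eps^2}+\frac1\eps\int\Phi(k_s)\dd s+O(\eps^\infty).
\]
Now expand $\Phi$ with remainder $O(\|k_s\|_{L^1}^N)$. By the decay of $\Phi_n$ and the bounds leading to \eqref{eq:multi}, removing the cut-off $|\sigma|\le R$ costs $O(\eps^\infty)$.
\end{proof}

\subsubsection*{The quadratic term}

With the even kernel $K(\sigma)=\int\Phi_2(r,r+\sigma)\dd r$, which has Gaussian decay, we can write
\begin{equation}\label{eq:Q2}
Q_2(\eps)=2\int_0^\infty K(\sigma)\,\cC(\eps\sigma)\dd\sigma,\qquad\cC(x)=\int\kappa(s)\kappa(s+x)\dd s .
\end{equation}
We will not compute $K$. Its sign follows from inclusion--exclusion for loops that may hit two separate bumps.

\begin{lemma}[Positivity]\label{lem:pos}
On $(0,\infty)$ the kernel $K$ is non-negative, non-increasing and not identically zero.
\end{lemma}

\begin{proof}
Take $0\le h\in C_c^\infty(\RR)$ and a small $\delta>0$. Let $U$ be the region above the graph of $\delta h$. Let $k$ be the curvature of this graph in the arc-length parameter that equals the abscissa far to the left, and let $\lambda$ be its excess length over the axis. Put $F(k)=\int_\RR(\Phi(k(s+\cdot))-\Phi(0))\dd s$. We claim that
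\begin{equation}\label{eq:F}
F(k)+\lambda\Phi(0)=\int_{\RR^2}\Big(p_1^U(x,x)-p_1^\HH(x,x)-\frac{1_U(x)-1_\HH(x)}{4\pi}\Big)\dd x .
\end{equation}
Indeed, $\int_{-R}^{R+\lambda}\Phi(k(s+\cdot))\dd s$ is the integral of $p_1^U(x,x)-\frac1{4\pi}$ over $\Psi([-R,R+\lambda]\times(0,\infty))$. For large $R$, this set coincides below height $R/2$ with $U\cap\{|\operatorname{Re}x|\le R\}$. Above that height both sets contribute $O(Re^{-cR^2})$. Subtracting the same identity for $h=0$ and letting $R\to\infty$ gives \eqref{eq:F}.

Now let $h_1,h_2\ge0$ be two bumps, with the support of $h_1$ to the left of that of $h_2$. Use the indices $1$, $2$, $12$ for $h_1$, $h_2$, $h_1+h_2$. The quantities $\lambda$ and $1_U-1_\HH$ are additive. Since $U_{12}=U_1\cap U_2$ and $U_1,U_2\subset\HH$, formula \eqref{eq:loop} gives $p^{U_{12}}_1-p^{U_1}_1-p^{U_2}_1+p^\HH_1\ge0$ on the diagonal. Hence
\[
F(k_{12})-F(k_1)-F(k_2)\ge0 .
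\]
In each case $\int k=0$ and $k=\delta h''+O(\delta^3)$ in $L^1$. By Lemma~\ref{lem:holo} and Cauchy's estimates, $F(k)=\iint K(s-s')k(s)k(s')\dd s\dd s'+O(\delta^3)$. Dividing by $\delta^2$ and letting $\delta\to0$ we find
\[
\iint K(s-s')h_1''(s)h_2''(s')\dd s\dd s'\ge0 .
\]
Letting $h_1$ approximate a Dirac mass shows that $K''''\ge0$ on $(0,\infty)$ in the sense of distributions. So $K''$ is convex and has a limit in $[-\infty,\infty]$ at infinity. This limit is $0$ because $K$ is bounded. A convex function that tends to $0$ is non-negative and non-increasing. We apply this first to $K''$ and then to $K$.

Finally, for a disc Proposition~\ref{prop:exp} gives $a_1=\int_\RR K\int\kappa^2$. So $K\ne0$ by \eqref{eq:coef}.
\end{proof}

\begin{lemma}[The quadratic term measures smoothness]\label{lem:quad}
If $\kappa\in H^m$ with $m\in\NN$, then $Q_2(\eps)$ is the sum of a polynomial and $(-1)^{m+1}\eps^{2m}V_m(\eps)$, where $V_m(\eps)\approx\omega_m(\eps)^2$.
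\end{lemma}

\begin{proof}
The function $\cC$ is of class $C^{2m}$, with $\cC^{(2m)}=(-1)^m(\|\kappa^{(m)}\|_{L^2}^2-\frac12D_m)$. Inserting Taylor's formula in \eqref{eq:Q2} gives the decomposition with
\[
V_m(\eps)=\int_0^\infty K_m(u)D_m(\eps u)\dd u,\qquad K_0=K,\quad K_m(u)=\int_u^\infty\frac{(\sigma-u)^{2m-1}}{(2m-1)!}K(\sigma)\dd\sigma\quad(m\ge1).
\]
By Lemma~\ref{lem:pos}, $K_m$ is non-negative and bounded below near $0$. It also decays rapidly. The two bounds for $V_m$ now follow from \eqref{eq:mod}.
\end{proof}

\subsubsection*{The terms of higher order}

The remaining terms can be expanded further than the quadratic one. The reason is that frequencies sum to zero, so a high frequency never appears alone.

\begin{lemma}[Gain of regularity]\label{lem:high}
If $\kappa\in H^\alpha$ with $\alpha\ge0$, then $\eps^{n-2}Q_n\in\cP_{2\alpha+1/4}$ for all $n\ge3$.
\end{lemma}

\begin{proof}
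We may consider one curve, of length $\ell$. It suffices to show $Q_n\in\cP_r$ for $r=2\alpha-\frac{n-2}2-\frac14$. Split $\kappa=\kappa_{\le M}+\kappa_{>M}$ at the frequency $M=1/\eps$.

A term with one factor $\kappa_{>M}$ vanishes if all other factors have frequencies at most $M/n$. Hence $Q_n-Q_n[\kappa_{\le M},\dots,\kappa_{\le M}]$ is a finite sum of terms in which two factors have $L^2$ norm $\lesssim M^{-\alpha}$. By \eqref{eq:multi} it is $O(\eps^r)$.

With the smooth function $\hat\Phi_n(\xi)=\int\Phi_n(\sigma)e^{i\xi\cdot\sigma}\dd\sigma$, what remains is
\begin{equation}\label{eq:low}
\ell\sum_{|\xi|\le M}\hat\Phi_n(\eps\xi)\prod_i\hat\kappa(\xi_i).
\end{equation}
Here and below $\xi\in(\frac{2\pi}\ell\mathbb Z)^n$ and $\xi_1+\dots+\xi_n=0$. If $\Lambda<|\xi|\le2\Lambda$, then two of the $|\xi_i|$ exceed $\Lambda/n$. We apply the Cauchy--Schwarz inequality to these two factors and use $\sum_{|\xi_i|\le2\Lambda}|\hat\kappa(\xi_i)|\lesssim\Lambda^{1/2}$ for the others. This bounds the sum of $\prod|\hat\kappa(\xi_i)|$ over the shell by a multiple of $\Lambda^{-2\alpha+(n-2)/2}=\Lambda^{-r-1/4}$. Consequently
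\[
\sum_{\xi\ne0}|\xi|^r\prod_i|\hat\kappa(\xi_i)|<\infty .
\]
Let $T$ consist of the Taylor terms of $\hat\Phi_n$ of degree less than $r$, so that $T=0$ if $r\le0$. Then $|\hat\Phi_n(\xi)-T(\xi)|\lesssim|\xi|^r$ for $0<|\xi|\le1$, and $|T(\xi)|\lesssim|\xi|^r$ for $|\xi|\ge1$. So \eqref{eq:low} equals a constant plus the polynomial $\ell\sum_{\xi\ne0}T(\eps\xi)\prod\hat\kappa(\xi_i)$, up to $O(\eps^r)$.
\end{proof}

\section{Recovering regularity from the heat trace}\label{sec:main}

We can now state the main result. Some condition on the constant term is needed, since polygons also have complete expansions \cite{BS}.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a drum whose heat trace has a complete expansion \eqref{eq:exp} with $a_0\le\chi/6$. Then $L<\infty$, $\kappa\in B^{1/2}_{2,\infty}$, and exactly one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa\in C^\infty$;
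\item[(b)] there is an $m\in\NN$ with $\kappa\in H^m$ and $\omega_m(h)^2\approx h$ as $h\downarrow0$.
\end{enumerate}
\end{theorem}

By \eqref{eq:coef} the hypothesis holds whenever $\Omega$ has the heat invariants of a smooth domain with at least as many holes. In particular it holds in the setting of the introduction. Since $B^{1/2}_{2,\infty}\subset L^p$ for all $p<\infty$, the boundary curves are then $C^{1,\alpha}$ for all $\alpha<1$.

To use Section~\ref{sec:exp} we need some initial regularity. This is the only step that is not perturbative.

\begin{proposition}\label{prop:start}
Let $\Omega$ be a drum with $Z_\Omega(\eps^2)=a_{-2}\eps^{-2}+a_{-1}\eps^{-1}+a_0+O(\eps)$ and $a_0\le\chi/6$. Then $L<\infty$ and $\kappa\in L^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:loop} and dominated convergence, $4\pi a_{-2}=|\Omega|$. Hence
\begin{equation}\label{eq:exit}
\int_\Omega\PP(x+\eps B\not\subset\Omega)\dd x=-4\pi a_{-1}\eps+O(\eps^2).
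\end{equation}

\emph{Step 1: the length is finite.} With positive probability $B$ separates the circles of radii $1$ and $3$ around $0$. In that case $x+\eps B$ meets the complement of $\Omega$ whenever $\operatorname{dist}(x,\partial\Omega)<\eps$ and $\eps$ is small. So \eqref{eq:exit} gives
\[
|\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\eps\}|\lesssim\eps .
\]
Fix a component $E$ of the complement, with its map $\psi$. Remove from $\hat\CC\setminus E$ all closed squares of the $\eps$-grid that meet $E$, and let $V_\eps$ be the remaining component that contains $\psi(0)$. It is simply connected. Each of its boundary edges belongs to a square that lies in $\Omega$ and within $3\eps$ of $E$. There are $O(1/\eps)$ such squares, so $\partial V_\eps$ has bounded length. By Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Pom}, the suitably normalised conformal maps onto $V_\eps$ converge to $\psi$ locally uniformly. The monotonicity of integral means now gives $L<\infty$.

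\emph{Step 2: the coefficient $a_{-1}$.} In \eqref{eq:exit} restrict the integral to the points $x=\psi((1-\eps y)e^{i\phi})$ near the boundary, and fix $y>0$. For almost every $\phi$ we magnify by $1/\eps$ around $\psi(e^{i\phi})$. Then the boundary curve converges locally uniformly, as a parametrised curve, to its tangent line. The point $x$ converges to a point at distance $y|\psi'(e^{i\phi})|$ from that line. A loop with points strictly on both sides of the line meets the curve once $\eps$ is small. By Fatou's lemma and \eqref{eq:loop},
\begin{equation}\label{eq:a-1}
-4\pi a_{-1}\ge\sum_\psi\int_0^{2\pi}\!\!\int_0^\infty e^{-y^2|\psi'(e^{i\phi})|^2}|\psi'(e^{i\phi})|^2\dd y\dd\phi=\frac{\sqrt\pi}2L .
\end{equation}

\emph{Step 3: a lower bound for polygons.} Inscribing fine polygons in the curves $\psi(r\TT)$, with $r\uparrow1$, produces connected polygonal regions $P\subset\Omega$ with $\chi(P)=\chi$, $|P|\to|\Omega|$ and $L_P\to L$. Their arc-length parametrisations $\gamma_P$ converge uniformly to the boundary curves, and they all contain a fixed disc of diameter $\delta$. Define the defect
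\[
\mathcal D_P(\eps)=\int\big(\eps-|\gamma_P(s+\eps)-\gamma_P(s)|\big)\dd s ,
\]
and define $\mathcal D(\eps)$ in the same way for $\Omega$.

Fix a loop with $\eps\operatorname{diam}B<\delta/2$. For an isometry $g$ let $N(g)$ be the number of components of $g(\eps C)\setminus P^\circ$. This set has no holes, because $P^\circ$ is connected and not contained in $g(\eps C)$. So $N(g)$ is its Euler characteristic. Put
\[
e(g)=N(g)-1+1_{\{g(\eps B)\subset P^\circ\}} .
\]
Then $e\ge0$, since $N(g)=0$ forces $g(\eps B)\subset P^\circ$. The law of $B$ is invariant under $O(2)$, so \eqref{eq:loop}, \eqref{eq:hull} and \eqref{eq:kin} give, uniformly in $P$,
\begin{equation}\label{eq:lower}
4\pi\eps^2Z_\Omega(\eps^2)\ge|P|-\frac{\sqrt\pi}2L_P\,\eps+\frac{2\pi}3\chi\,\eps^2+\mathbb E\Big[1_{\{\eps\operatorname{diam}B<\delta/2\}}\int e\dd g\Big]-O(\eps^\infty).
\end{equation}

\emph{Step 4: the excess controls the defect.} With positive probability, $B$ is uniformly close to a loop that runs along three sides of a square of side $20$ and back. Then $\partial C$ has a straight edge close to the fourth side. Moreover $C$ contains a closed half-disc $Y$ of radius $3$ that has its diameter on this edge and is disjoint from $B$. We show that $\int e\dd g\gtrsim\mathcal D_P(\eps)$ for every such loop.

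Let $l$ be an oriented line containing no vertex of $P$, and let $p\in l$. Let $g_\pm$ be the two isometries that carry the edge of $\eps C$, with a fixed orientation, into $l$ and the centre of $\eps Y$ to $p$. Write $C_\pm$ and $Y_\pm$ for the images of $\eps C$ and $\eps Y$. They lie on opposite sides of $l$. Under $(l,p)\mapsto g_\pm$ the invariant measure $\mathrm dl\,\mathrm dp$ corresponds to a multiple of $\mathrm dg$.

An \emph{arch} is a subarc of $\partial P$ of length at most $\eps$ that meets $l$ exactly in its two endpoints. Let $n(l,p)$ be the number of arches with an endpoint within $\eps$ of $p$. We claim that
\begin{equation}\label{eq:arch}
n(l,p)\le5\big(e(g_+)+e(g_-)\big).
\end{equation}
Each such arch bounds, together with a segment of $l$, a closed Jordan region $W$ contained in $Y_+$ or $Y_-$. Call the arch \emph{convex} if $P$ lies on the same side of it as $W$, and \emph{reflex} otherwise.

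Suppose there are $n_+$ reflex arches on the side of $C_+$. Just outside $W$, along a reflex arch, one is in $P^\circ$. So the component of $C_+\setminus P^\circ$ containing the arch lies in $W$. Two such regions $W$ are disjoint or strictly nested, so different arches give different components. If $N(g_+)>n_+$, then $e(g_+)\ge n_+$. Otherwise $N(g_+)=n_+$ and $C_+\setminus P^\circ\subset Y_+$. Then $g_+(\eps B)\subset P^\circ$, and $e(g_+)=n_+$. The same holds on the other side.

Let $S=C_+\cap C_-\subset l$, and let $q$ be the number of components of $l\cap P^\circ$ whose closure lies in $S$. Each endpoint of a convex arch is an endpoint of such a component, so there are at most $4q$ convex arches. If $q\ge1$, then $S\setminus P^\circ$ has at least $q+1$ components. The set $(C_+\cup C_-)\setminus P^\circ$ is then non-empty, and it has no holes for the same reason as before. By additivity,
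\[
N(g_+)+N(g_-)=\chi\big((C_+\cup C_-)\setminus P^\circ\big)+\chi(S\setminus P^\circ)\ge q+2 .
\]
Thus $e(g_+)+e(g_-)\ge q$, which proves \eqref{eq:arch}.

Integrating \eqref{eq:arch} in $p$ and $l$ gives
\[
\int e\dd g\gtrsim\eps\int\#\{\text{arches of }l\}\dd l .
\]
If a generic line meets $\gamma_P([s,s+\eps])$ in $j$ points, then it meets the chord of this arc in $j\bmod2$ points, and the arc contains $(j-1)_+$ arches. Since $j-(j\bmod2)\le2(j-1)_+$, Crofton's formula bounds $\eps-|\gamma_P(s+\eps)-\gamma_P(s)|$ by a multiple of $\int(j-1)_+\dd l$. A given arch lies in $\gamma_P([s,s+\eps])$ for a set of $s$ of measure at most $\eps$. Integrating in $s$ we obtain $\mathcal D_P(\eps)\lesssim\int e\dd g$.

\emph{Step 5: conclusion.} We insert this in \eqref{eq:lower} and let $P$ tend to $\Omega$:
\[
4\pi\eps^2Z_\Omega(\eps^2)\ge|\Omega|-\frac{\sqrt\pi}2L\eps+\frac{2\pi}3\chi\eps^2+c\,\mathcal D(\eps)-O(\eps^\infty).
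\]
In view of \eqref{eq:a-1} and $a_0\le\chi/6$, this forces $\mathcal D(\eps)\lesssim\eps^3$. Since $|\gamma'|=1$, Parseval's identity gives for each boundary curve
\[
\ell\eps^2\sum_{\xi\ne0}|\widehat{\gamma'}(\xi)|^2\Big(1-\frac{\sin^2(\eps\xi/2)}{(\eps\xi/2)^2}\Big)=\int\big(\eps^2-|\gamma(s+\eps)-\gamma(s)|^2\big)\dd s\le2\eps\mathcal D(\eps)\lesssim\eps^4 .
\]
By Fatou's lemma $\gamma'\in H^1$, that is, $\kappa\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:start}, $\kappa\in H^0$. We show that $\kappa\in H^m$ implies either $\omega_m(h)^2\approx h$ or $\kappa\in H^{m+1}$. Induction on $m$ then proves the theorem, because both alternatives imply $\kappa\in B^{1/2}_{2,\infty}$ and they exclude each other.

Suppose $\kappa\in H^\alpha$ with $m\le\alpha<m+1$, and put $r=2(\alpha-m)+\frac14$. We solve the identity of Proposition~\ref{prop:exp}, with $N$ large, for $Q_2$. By \eqref{eq:exp} and Lemma~\ref{lem:high}, $Q_2$ is a Laurent polynomial plus $O(\eps^{2m+r})$. By Lemma~\ref{lem:quad}, $V_m$ is a Laurent polynomial plus $O(\eps^r)$. Since $V_m(\eps)\to0$, it follows that
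\[
\omega_m(\eps)^2\approx V_m(\eps)=b\,\eps+O(\eps^{\min(r,2)})
\]
for some $b$, where we take $b=0$ if $r\le1$. There are three cases.
\begin{itemize}
\item If $b\ne0$, then $\omega_m(h)^2\approx h$.
\item If $b=0$ and $r\ge2$, then $\omega_m(h)\lesssim h$, so $\kappa\in H^{m+1}$.
\item If $b=0$ and $r<2$, then $\kappa\in B^{m+r/2}_{2,\infty}\subset H^{\alpha+1/9}$, and $\alpha+\frac19<m+1$.
\end{itemize}
In the last case we repeat the argument with $\alpha+\frac19$. Starting from $\alpha=m$, we reach one of the first two cases after finitely many steps.
\end{proof}

We now show that alternative (b) cannot be removed.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] For every $m\in\NN$ there is a simply connected drum that satisfies the hypothesis of Theorem~\ref{thm:main} and alternative (b) with this $m$.
\item[(ii)] Let $\Omega_0$ be a smooth simply connected domain with curvature $\kappa_0$, such that the functions
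\begin{equation}\label{eq:indep}
1,\quad x,\quad y,\quad x^2+y^2,\quad\kappa_0,\quad\kappa_0^2
\end{equation}
are linearly independent on $\partial\Omega_0$. Then there is a $C^{1,1}$ Jordan domain $\Omega$ with
\[
Z_\Omega(t)-Z_{\Omega_0}(t)=O(t^\infty),
\]
whose curvature is smooth except for one non-zero jump. This curvature can be taken arbitrarily close to $\kappa_0$ in $L^\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
On the ellipse $(a\cos\phi,b\sin\phi)$ with $a\ne b$, put $w=a^2\sin^2\phi+b^2\cos^2\phi$. Then $x^2+y^2=a^2+b^2-w$ and $\kappa_0=ab\,w^{-3/2}$. The functions $x,y$ are odd under $\phi\mapsto\phi+\pi$, while $1,w,w^{-3/2},w^{-3}$ are even and linearly independent. So (ii) applies to every non-circular ellipse, and $\Omega$ is convex if its curvature is close enough to $\kappa_0>0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: piecewise smooth curvature.} Let $\kappa\in C^\infty([0,L])$ be extended periodically, with jump $J=\kappa(0)-\kappa(L)$. Fix $\sigma\in\RR^n$ and split the integral $\int\prod_i\kappa(s+\eps\sigma_i)\dd s$ at the points $s=-\eps\sigma_i$. This shows that it is a smooth function of $\eps\in[0,L/(4|\sigma|))$, with $p$-th derivative $O(|\sigma|^p)$. At $\eps=0$ this derivative is a sum of terms of two kinds, with coefficients $O(|\sigma|^p)$:
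\begin{itemize}
\item integrals of products of derivatives of $\kappa$ of total order $p$;
\item products of derivatives of $\kappa$ at $0$ and $L$ of total order $p-1$.
\end{itemize}
By the decay of $\Phi_n$, each $Q_n$ has a complete expansion in powers of $\eps$. Let $I_j(\kappa)$ be the coefficient of $\eps^j$ in $\sum_{n\ge2}\eps^{n-1}Q_n$.

If $\kappa$ is the curvature of a $C^1$ Jordan curve, then $\int\kappa=2\pi$, and $Q_1$ is the same as for a disc. By Proposition~\ref{prop:exp} the heat trace has a complete expansion, with $a_{-2},a_{-1},a_0$ as in \eqref{eq:coef} and $a_j=I_j(\kappa)$ for $j\ge1$. Choosing a curve for which $\kappa^{(m)}$ is the first derivative that jumps proves (i).

\emph{Step 2: the dependence of $I_j$ on the jump.} Write $[g]=g(0)-g(L)$. Differentiating the function $\cC$ from \eqref{eq:Q2} gives
\[
\cC^{(p)}(0^+)=\int_0^L\kappa\kappa^{(p)}+\sum_{i=0}^{p-1}(-1)^{p-1-i}[\kappa^{(i)}]\,\kappa^{(p-1-i)}(L).
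\]
For $p=1$ this equals $-J^2/2$. For $p=k+1\ge2$ we integrate by parts once. The integral becomes $-\int\kappa'\kappa^{(k)}$, and the total coefficient of $\kappa^{(k)}(0)$ is $-J$. Put
\[
c_k=\frac2{(k+1)!}\int_0^\infty K(\sigma)\sigma^{k+1}\dd\sigma ,
\]
which is positive by Lemma~\ref{lem:pos}. The terms with $n\ge3$ enter $I_{k+2}$ only through derivatives in $\eps$ of order at most $k$. Therefore
\begin{equation}\label{eq:I}
\begin{gathered}
I_1=b_1\int\kappa^2,\qquad I_2=b_2\int\kappa^3-\frac{c_0}2J^2,\\
I_{k+2}=-c_kJ\,\kappa^{(k)}(0)+G_k(\kappa)\qquad(k\ge1).
\end{gathered}
\end{equation}
Here $b_2=1/(315\pi)\ne0$ by \eqref{eq:coef}. Each $G_k$ is a finite sum of multilinear forms in $\kappa$ that are bounded for the norm $\|\kappa\|_{H^k(0,L)}+|\kappa^{(k)}(L)|$.

\emph{Step 3: the low order constraints.} Let $L$ be the length of $\partial\Omega_0$. For $\kappa\in L^\infty(0,L)$ let $\gamma$ be the curve with this curvature and $\gamma(0)=0$, $\gamma'(0)=1$. Define the smooth map
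\[
\cG(\kappa)=\Big(\int\kappa,\ \gamma(L),\ \frac12\operatorname{Im}\int\bar\gamma\gamma',\ \int\kappa^2,\ \int\kappa^3\Big)\in\RR^6 .
\]
A variation of $\kappa$ at $s$ rotates the rest of the curve about $\gamma(s)$. So at $\kappa_0$ the gradients of the entries are $1$, $-i\gamma$, $-\frac12|\gamma|^2$, $2\kappa_0$ and $3\kappa_0^2$. By the independence of \eqref{eq:indep} there are $f_1,\dots,f_6\in C_c^\infty(0,L)$ that $D\cG(\kappa_0)$ maps to the standard basis $\mathbf e_1,\dots,\mathbf e_6$.

\emph{Step 4: a fixed point.} We combine the construction in Borel's lemma with a compactness argument. Let $\eta$ be smooth, with values in $[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $\delta_k\le L/2$ put $g_k(s)=s^k\eta(s/\delta_k)/k!$. If $k\ge1$, then $\|g_k\|_{H^k}+\|g_k\|_{L^\infty}\to0$ as $\delta_k\to0$. Fix $\delta_0=L/2$, a small $\rho>0$ and $J=\rho^2$. We look for
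\[
\kappa=\kappa_0+\sum_{i=1}^6u_if_i+Jg_0+\sum_{k\ge1}\beta_kg_k,\qquad|u|\le\rho,\quad|\beta_k|\le M_k ,
\]
with $M_k$ and $\delta_k$ to be chosen. Such a $\kappa$ has jump $J$, agrees with $\kappa_0$ near $L$, and satisfies $\kappa^{(k)}(0)=\kappa_0^{(k)}(0)+\beta_k$ for $k\ge1$. Consider the map $(u,\beta)\mapsto(u',\beta')$ given by
\[
u'=u-\cG(\kappa)+\cG(\kappa_0)+\frac{c_0J^2}{2b_2}\mathbf e_6,\qquad\beta_k'=\frac{G_k(\kappa)-I_{k+2}(\kappa_0)}{c_kJ}-\kappa_0^{(k)}(0).
\]
We will ensure that
\begin{equation}\label{eq:small}
M_k\big(\|g_k\|_{H^k}+\|g_k\|_{L^\infty}\big)\le2^{-k}J\qquad(k\ge1).
\end{equation}
Under this condition $\|\kappa\|_{H^k}$, and hence $|\beta_k'|$, has a bound that depends only on the $M_l$ and $\delta_l$ with $l<k$. Inductively, we let $M_k$ be this bound for $|\beta_k'|$ and then choose $\delta_k$ so small that \eqref{eq:small} holds.

By \eqref{eq:small} the series for $\kappa$ converges in every $H^k(0,L)$, uniformly in the parameters, and $\|\kappa-\kappa_0-\sum u_if_i\|_{L^\infty}\le2J$. So $|u'|\lesssim|u|^2+J\lesssim\rho^2$, and $|u'|\le\rho$ if $\rho$ is small. Our map is therefore a continuous self-map of the compact convex set $\{|u|\le\rho\}\times\prod_k[-M_k,M_k]$. By the Schauder--Tychonoff theorem it has a fixed point.

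At the fixed point, $\gamma$ is a closed $C^{1,1}$ curve of length $L$, and $\|\kappa-\kappa_0\|_{L^\infty}\lesssim\rho$. Up to a rigid motion it is $C^1$-close to $\partial\Omega_0$, so it bounds a Jordan domain $\Omega$, and $|\Omega|=|\Omega_0|$. By \eqref{eq:I}, $I_j(\kappa)=I_j(\kappa_0)$ for all $j\ge1$. Step~1 now shows that $\Omega$ and $\Omega_0$ have the same heat invariants.
\end{proof}

\begin{remark}
The domain in Theorem~\ref{thm:sharp}(ii) has $\kappa\notin H^{1/2}$, so the space $B^{1/2}_{2,\infty}$ in Theorem~\ref{thm:main} cannot be replaced by any $B^{1/2}_{2,q}$ with $q<\infty$. To exclude alternative (b) for exactly isospectral domains one would need spectral information beyond \eqref{eq:exp}, such as the singularities of the wave trace at positive times.
\end{remark}

\end{document}
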